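\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\mubif}{\mu_{\mathrm{bif}}}
\newcommand{\poly}{\mathrm{Poly}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{Siegel captures and the bifurcation measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Cheraghi and Ch\'eritat showed that a cubic polynomial belongs to the support of the
bifurcation measure as soon as one of its critical orbits falls into an invariant Siegel disk.
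We give a short proof which treats all rotation numbers at once, and which needs neither
parabolic petals nor estimates on the size of Siegel disks.
\end{abstract}

\maketitle

\section{Introduction}

On the space $\poly_3$ of monic centred cubic polynomials, the Lyapunov exponent $L$ of the
maximal entropy measure is a continuous plurisubharmonic function. DeMarco's current $dd^cL$
\cite{DeM01} is supported on the bifurcation locus of Ma\~n\'e--Sad--Sullivan \cite{MSS83} and
Lyubich \cite{Lyu83}. Its square $\mubif=(dd^cL)^2$ is the \emph{bifurcation measure} of
Bassanelli and Berteloot \cite{BB07}. A polynomial is \emph{Misiurewicz} if all its critical
points are preperiodic to repelling cycles. Dujardin and Favre \cite[Theorem~9]{DF08} proved that
\emph{every Misiurewicz polynomial lies in $\supp\mubif$}. This is the only property of $\mubif$
that we use.

Both critical points are active at each point of $\supp\mubif$. Parabolic examples of Douady
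\cite[Example~6.13]{DF08} and of Inou and Mukherjee \cite{IM20} show that the converse fails.
Dujardin asked what happens when the two critical orbits interact through a Siegel disk instead
(see \cite{ACC24}; the question also appears in \cite{IM20}). To be precise, let
\[
f_{\la,a}(z)=\la z+az^2+z^3,\qquad (\la,a)\in\C^2 .
\]
The map $f_{\la,a}$ is a \emph{Siegel polynomial of capture type} if $0$ is the centre of a Siegel
disk and this disk meets a critical orbit. Such maps were studied in \cite{Zak99,BCOT21}.
Astorg, Cheraghi and Ch\'eritat answered the question as follows.

\begin{theo}[\cite{ACC24}]\label{th:main}
If $f_{\la,a}$ is a Siegel polynomial of capture type, then it belongs to $\supp\mubif$.
\end{theo}

They deduced that $\supp\mubif$ contains holomorphic disks, and that a limit of conformally rigid
cubic polynomials need not be rigid.

The proof in \cite{ACC24} first treats rotation numbers $\theta$ of bounded type. It shows that
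the petals of the parabolic maps with rotation number $p/q$ close to $\theta$ are almost radial,
so that the captured orbit changes petal when $a$ moves. This rests on Ch\'eritat's theorem on the
asymptotic size of parabolic points \cite{Che20} and on Zakeri's description of the slice
\cite{Zak99}. Other rotation numbers are then reached through theorems of P\'erez-Marco
\cite{PM01} and Avila--Buff--Ch\'eritat \cite{ABC04}.

The proof below uses none of these results, and no property of $\theta$ except irrationality.
For each point of the Siegel disk, we solve for the value of $\la$ that makes this point periodic.
Differentiating that equation shows that the cycles obtained with $|\la|=1$, if they are all
repelling, avoid many equally spaced rays (Proposition~\ref{prop:rays}). Away from $\supp\mubif$,
the captured orbit moves along with these cycles, and this pins down its position in the Siegel
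disk. But a quasiconformal deformation changes that position.

Two ideas are taken from \cite{ACC24}: to work in the slices $|\la|=1$ near a rational rotation
number $p/q$, and to use the fact that a $q$-th power magnifies any variation of argument.
Lemma~\ref{lem:conv} is a variant of a lemma of Jellouli \cite{Jel94}. Our cycles include those of
Ch\'eritat's parabolic explosion \cite{Che01,BC12}, where the cycle is written as a function of
$\la$; we work with the inverse function. Lemmas~\ref{lem:stable} and~\ref{lem:qc} are standard
(compare \cite{BE09,Gau14} and \cite{Zak99}), and we include their proofs for completeness.

\section{From elliptic to repelling}

Fix a Siegel polynomial of capture type $f_{\la_0,a_0}$, with $\la_0=e^{2i\pi\theta}$, and write
$f_a=f_{\la_0,a}$. \emph{For the rest of the paper we assume that $f_{a_0}\notin\supp\mubif$}, and
we look for a contradiction. By \cite{DF08}, some bidisk $D\times V$ containing $(\la_0,a_0)$ has no
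Misiurewicz parameter. Choose $M$ so that the filled Julia sets of all the maps in this bidisk lie
in $\D(0,M)$.

\subsection{Stable slices}
We use the following classical facts.
\begin{enumerate}
\item[(F1)] The boundary of a Siegel disk lies in the closure of the critical orbits. Every
attracting cycle attracts a critical point. A postcritically finite map has no neutral cycle.
See \cite{Mil06}.
\item[(F2)] A polynomial has at most as many non-repelling cycles in $\C$ as it has critical points
with bounded orbit (the Fatou--Shishikura inequality \cite{Shi87}).
\item[(F3)] A holomorphic family over a disk, with marked critical points, is $J$-stable if and only
if no critical point is active, and if and only if all neutral cycles are persistent. In that case
the Julia set and the repelling cycles move holomorphically over the whole disk. The activity locus
of a critical point is the closure of the set of parameters where it lands non-persistently on a
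repelling cycle. See \cite{MSS83,Lyu83}, \cite[\S4.1]{McM94} and \cite[\S2]{DF08}.
\end{enumerate}

By (F1), a map of capture type has a second critical orbit, whose closure meets the Julia set. So
it has two distinct critical points and no attracting cycle. We shrink $D\times V$ so that both
critical points are holomorphic functions on it.

\begin{lem}\label{lem:stable}
Let $\la\in D$ with $|\la|=1$. The family $(f_{\la,a})_{a\in V}$ is $J$-stable, and $0$ is the only
neutral periodic point of its members.
\end{lem}

\begin{proof}
If the family is unstable, a critical point lands non-persistently on a repelling cycle at some
$a_1\in V$. This relation defines a curve through $(\la,a_1)$ in $D\times V$, along which the
multiplier of $0$ is not constant. The family parametrised by a branch of this curve is therefore
unstable, so the other critical point is active on it. By (F3) the branch contains a Misiurewicz
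parameter, which is excluded.

A second neutral cycle would now be persistent, with constant multiplier. This being an algebraic
condition, $f_{\la,a}$ would have two neutral cycles for all but finitely many $a\in\C$. That
contradicts (F2), since a critical point escapes when $|a|$ is large.
\end{proof}

\subsection{The captured orbit}
By stability, each $f_a$ with $a\in V$ has a Siegel disk $\Delta(a)$ centred at $0$. The set
$\{(a,z): a\in V,\ z\in\Delta(a)\}$ is open, because the Julia set moves continuously. Let
$\phi_a:\Delta(a)\to\D(0,r(a))$ be the linearising isomorphism with $\phi_a'(0)=1$, and write
$\phi_a^{-1}(w)=\sum_{l\ge1}\alpha_l(a)w^l$. The radius of convergence of this series is exactly
$r(a)$: its sum maps the disk of convergence onto a domain on which all orbits are bounded, hence
into $\Delta(a)$. Since $\theta$ is irrational,
\begin{equation}\label{eq:average}
\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\la_0^{-jl}f_a^{\circ j}(z)=\alpha_l(a)\,\phi_a(z)^l
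\qquad (z\in\Delta(a),\ l\geq 1).
\end{equation}
These averages are bounded by $M$, so the case $l=1$ shows that $\phi_a(z)$ is holomorphic in
$(a,z)$. Hence the set
\[
\Omega=\{(a,w): a\in V,\ |w|<r(a)\}
\]
is open, $\phi_a^{-1}(w)$ is holomorphic on it, and each $\alpha_l$ is holomorphic on $V$.

Let $c(\la,a)$ be the critical point which is captured at $(\la_0,a_0)$, say after $k$ steps, and put
$v_\la(a)=f_{\la,a}^{\circ k}(c(\la,a))$. After shrinking $V$, we have $v_{\la_0}(a)\in\Delta(a)$ for
all $a\in V$. Define the holomorphic function
\[
u(a)=\phi_a(v_{\la_0}(a)),\qquad a\in V.
\]
It is not identically zero. Indeed, the product of the values of $f_a^{\circ k}$ at the two critical
points of $f_a$ is a polynomial in $a$. If it vanished at $a=0$, the odd map $\la_0z+z^3$ would be
postcritically finite, contrary to (F1). Moving $a_0$ inside $V$, we may thus assume that
$u(a_0)\neq0$.

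\begin{lem}\label{lem:qc}
There is $a\in V$ such that $|u(a)|/r(a)>|u(a_0)|/r(a_0)$.
\end{lem}

\begin{proof}
For $0<t<1$, let $\psi_t:\Delta(a_0)\to\D$ be the map $\phi_{a_0}/r(a_0)$ followed by
$w\mapsto w|w|^{t-1}$. It conjugates $f_{a_0}$ to $w\mapsto\la_0w$, so its Beltrami form is invariant.
Pull this form back to the iterated preimages of $\Delta(a_0)$, and extend it by zero. Let $H_t$ be the
quasiconformal map integrating it, with $H_t(0)=0$ and $H_t(z)\sim z$ at infinity. Then
$H_t\circ f_{a_0}\circ H_t^{-1}$ is a monic cubic polynomial with Siegel disk $H_t(\Delta(a_0))$,
linearised by the conformal map $\psi_t\circ H_t^{-1}$. So it equals $f_{a_t}$ for some $a_t$.

As $t\to1$ we have $H_t\to\mathrm{id}$ and $a_t\to a_0$. For $t$ close to $1$, the map $H_t$ therefore
sends $c(\la_0,a_0)$ to $c(\la_0,a_t)$, and $|u(a_t)|/r(a_t)=(|u(a_0)|/r(a_0))^t$.
\end{proof}

\subsection{Choice of the periods}

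\begin{lem}\label{lem:periods}
There are irreducible fractions $p_n/q_n$, $n\geq1$, with $q_n\to\infty$ and $q_n\theta-p_n\to0$, which
have the following property. Put
\[
\la_n(s)=\exp\frac{2i\pi p_n+s}{q_n}.
\]
If $s\in i\R$, $|s|\le1$ and $a\in V$, then every non-zero fixed point of $f_{\la_n(s),a}^{\circ q_n}$ is
repelling.
\end{lem}

\begin{proof}
Let $P'/Q'$ and $P/Q$ be consecutive convergents of $\theta$, with $Q'<Q$ and $Q$ large. Put
$t_\pm=\theta\pm1/(4Q)$. By (F2), each of the two maps $f_{e^{2i\pi t_\pm},a_0}$ has at most one
attracting cycle. Its period is not $1$, because the non-zero fixed points of $f_{a_0}$ are repelling.
The three irreducible fractions
\[
\frac PQ,\qquad \frac{P+P'}{Q+Q'},\qquad \frac{2P+P'}{2Q+Q'}
\]
have pairwise coprime denominators. So for one of them, say $p/q$, the denominator $q$ is divisible by
neither of these periods. We have $Q\le q\le3Q$ and $|q\theta-p|\le3/Q$. Hence, for large $Q$, the interval
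$[t_-,t_+]$ contains every $t$ with $2\pi|qt-p|\le1$, and contains no multiple of $1/q$ other than $p/q$.

Let $\la=e^{2i\pi t}$, and let $(t,a)$ range over $(p/q,t_+]\times V$. The roots of the monic polynomial
$(f_{\la,a}^{\circ q}(z)-z)/z$ are non-zero, because $\la^q\ne1$. By Lemma~\ref{lem:stable} none of them
is neutral. The number of attracting roots is therefore constant, and it is zero at $(t_+,a_0)$. The same
holds on $[t_-,p/q)\times V$. At $t=p/q$, a non-zero fixed point of $f_{\la,a}^{\circ q}$ is not neutral by
Lemma~\ref{lem:stable}, and it is not attracting since it would remain so for nearby $t$. Letting
$Q\to\infty$ gives the sequence.
\end{proof}

\subsection{Repelling cycles avoid internal rays}\label{ss:rays}
Fix radii $0<r_0<r_1<r(a_0)$, and a disk $B$ around $a_0$ so small that
$K=\overline B\times\overline\D(0,r_1)$ is contained in $\Omega$. We read the perturbed maps in the
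linearising coordinate of $f_a$:
\[
g_{\la,a}=\phi_a\circ f_{\la,a}\circ\phi_a^{-1},\qquad
G_n(s,a,w)=g_{\la_n(s),a}^{\circ q_n}(w).
\]

\begin{lem}\label{lem:conv}
There are $\eta\in(0,1)$ and a neighbourhood of $\overline\D(0,\eta)\times K$ on which $G_n$ is defined for
large $n$ and converges uniformly to $e^sw$.
\end{lem}

\begin{proof}
Take a disk $B'\supset\overline B$ and $\delta>0$ with
$\overline{B'}\times\overline\D(0,r_1+2\delta)\subset\Omega$. On this set,
$|g_{\la,a}(w)-\la_0w|\le C|\la-\la_0|$ for some $C$ and all $\la$ near $\la_0$. Choose $\eta$ with
$3C\eta<\delta$. For $|s|<2\eta$ and large $n$ we have $|\la_n(s)-\la_0|\le3\eta/q_n$, so each iterate
increases $|w|$ by less than $\delta/q_n$. Thus the $G_n$ are defined and uniformly bounded on
$\D(0,2\eta)\times B'\times\D(0,r_1+\delta)$.

Since $G_n(s,a,\cdot)$ commutes with $g_{\la_n(s),a}$, every limit of a subsequence commutes with the
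irrational rotation $w\mapsto\la_0w$, and so is linear in $w$. As $\partial_wG_n(s,a,0)=e^s$, the limit is
$e^sw$.
\end{proof}

It follows that $G_n/w\to e^s$. By Rouch\'e's theorem, for large $n$ and $(a,w)\in K$, the equation
\[
G_n(s,a,w)/w=1
\]
has a unique solution $s=S_n(a,w)$ in $\D(0,\eta)$, and this solution is simple. The function $S_n$ is
holomorphic, it tends to $0$ uniformly on $K$, and $S_n(a,0)=0$. For $w\ne0$ and $|s|<\eta$, the equality
$S_n(a,w)=s$ means that $\phi_a^{-1}(w)$ is fixed by $f_{\la_n(s),a}^{\circ q_n}$.

As the solution is simple, $S_n(a,w)$ and $G_n(0,a,w)/w-1$ vanish to the same finite order $l$ at $w=0$.
Comparing the coefficients of $w^{l+1}$ in the commutation relation between $G_n(0,a,\cdot)$ and
$g_{\la_n(0),a}$ gives $\la_n(0)^l=1$, so $l\geq q_n$. Taking the least such order over $a\in B$, we obtain
\begin{equation}\label{eq:order}
S_n(a,w)=b_n(a)w^{m_n}+O(w^{m_n+1}),\qquad m_n\ge q_n,
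\end{equation}
where $b_n$ is holomorphic and not identically zero on $B$. We shall need no estimate on $b_n$.

\begin{prop}\label{prop:rays}
For large $n$ there are holomorphic functions $\xi_n(a,w)$, converging to $w$ uniformly on $K$, such that
for all $a\in B$ and $|w|<r_0$,
\[
\re S_n(a,w)=0\quad\Longrightarrow\quad b_n(a)\,\xi_n(a,w)^{m_n}\notin(-\infty,0).
\]
\end{prop}

\begin{proof}
We drop the index $n$. All derivatives of $G$ are evaluated at $(S(a,w),a,w)$. Let $\rho=\partial_wG$ be the
multiplier of the fixed point $w$. Differentiating $G(S(a,w),a,w)=w$ gives
\begin{equation}\label{eq:diff}
\partial_sG\cdot\partial_wS=1-\rho .
\end{equation}
The functions $\rho$ and $\partial_sG/w$ equal $1$ at $w=0$, and they tend to $1$ uniformly on $K$ by
Lemma~\ref{lem:conv}. We may thus define
\[
Y(a,w)=\frac{(1+\rho)\,w}{2\,\partial_sG},\qquad
\xi(a,w)=w\exp\int_0^w\frac{Y(a,x)-1}{x}\,dx .
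\]
Then $\xi=w+O(w^2)$, $\ \partial_w\xi/\xi=Y/w$, and $\xi\to w$ uniformly on $K$.

Let $r'=(r_0+r_1)/2$. For large $n$ and every $a\in B$, the map $\xi(a,\cdot)$ sends $\D(0,r_0)$ into
$\D(0,r')$, and by Rouch\'e's theorem it takes each value of $\D(0,r')$ exactly once in $\D(0,r_1)$. Fixing
$a$, we can therefore write $S=\Sigma(\xi)$ with $\Sigma$ holomorphic on $\D(0,r')$. By \eqref{eq:order} and
\eqref{eq:diff},
\begin{equation}\label{eq:key}
\Sigma(\xi)=b(a)\xi^m+O(\xi^{m+1})\qquad\text{and}\qquad
\xi\,\Sigma'(\xi)=2\,\frac{1-\rho}{1+\rho}.
\end{equation}

Suppose that $|\xi_*|<r'$, that $\re\Sigma(\xi_*)=0$, and that $b(a)\xi_*^m$ is a negative real number. The
function $h(t)=\re\Sigma(t\xi_*)$ is negative for small $t>0$, and $h(1)=0$. Let $t_0$ be its first positive
zero, so that $h'(t_0)\ge0$. At the point $\xi=t_0\xi_*\neq0$ the value of $S$ is purely imaginary, hence
$|\rho|>1$ there by Lemma~\ref{lem:periods}. But then \eqref{eq:key} gives
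\[
t_0\,h'(t_0)=2\,\frac{1-|\rho|^2}{|1+\rho|^2}<0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We keep the assumption and the notation of the previous section. We compare two limits of repelling
periodic points: one passes through the captured orbit, and the other may be as close as we like to the
boundary of the Siegel disk.

\begin{prop}\label{prop:limit}
Let $0<\kappa<r(a_0)/|u(a_0)|$. There is a holomorphic function $\zeta:V\to\C$ such that
\begin{enumerate}
\item[(i)] for every $a\in V$, the orbit of $\zeta(a)$ under $f_a$ is bounded by $M$;
\item[(ii)] for $a$ near $a_0$, we have $\zeta(a)\in\Delta(a)$ and $\phi_a(\zeta(a))=\kappa\,u(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $x_1=u(a_0)$ and $x_2=\kappa u(a_0)$. We apply \S\ref{ss:rays} with $r_0>\max(|x_1|,|x_2|)$. The index
$\nu$ takes the values $1$ and $2$.

\smallskip
\emph{Step 1: construction of the two limits.}
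The harmonic function $\re S_n(a_0,\cdot)$ vanishes at $0$, so it vanishes at some point $y_n$ of the circle
$|w|=|x_\nu|$. This point is periodic for $g_{\la,a_0}$, where $\la=\la_n(S_n(a_0,y_n))$. For fixed $j$, the
$j$-th point of its cycle is $\la_0^jy_n+o(1)$, and $S_n(a_0,\cdot)$ has the same value there as at $y_n$.
Since the powers of $\la_0$ are dense in the unit circle, we obtain points $x_{\nu,n}\to x_\nu$ at which
$s_{\nu,n}=S_n(a_0,x_{\nu,n})$ is purely imaginary.

The numbers $\la_{\nu,n}=\la_n(s_{\nu,n})$ have modulus $1$ and tend to $\la_0$. By
Lemma~\ref{lem:periods}, the point $\phi_{a_0}^{-1}(x_{\nu,n})$ is a repelling fixed point of
$f_{\la_{\nu,n},a_0}^{\circ q_n}$. By Lemma~\ref{lem:stable}, it continues to a fixed point $\zeta_{\nu,n}(a)$
of $f_{\la_{\nu,n},a}^{\circ q_n}$, holomorphic on all of $V$. These points and their orbits are bounded by $M$.
After passing to a subsequence, $\zeta_{\nu,n}\to\zeta_\nu$ locally uniformly on $V$ for both values of $\nu$.
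Each $\zeta_\nu$ satisfies (i), and $\zeta_\nu(a_0)=\phi_{a_0}^{-1}(x_\nu)$.

\smallskip
\emph{Step 2: the first limit is the captured point.}
By Lemma~\ref{lem:stable} and (F3), the function $\zeta_{1,n}-v_{\la_{1,n}}$ vanishes either everywhere or
nowhere on $V$. Its limit $\zeta_1-v_{\la_0}$ vanishes at $a_0$. By Hurwitz's theorem, $\zeta_1=v_{\la_0}$.

\smallskip
\emph{Step 3: the two limits have constant ratio.}
On a small disk $B_0\subset B$ around $a_0$, and for large $n$, the functions
$w_{\nu,n}(a)=\phi_a(\zeta_{\nu,n}(a))$ are defined, take values in a fixed compact subset of
$\D(0,r_0)\setminus\{0\}$, and converge uniformly to $\phi_a(\zeta_\nu(a))$. By the definition of $S_n$, we have
$S_n(a,w_{\nu,n}(a))=s_{\nu,n}\in i\R$. Proposition~\ref{prop:rays} shows that the holomorphic function
\[
F_{\nu,n}(a)=b_n(a)\,\xi_n(a,w_{\nu,n}(a))^{m_n}
\]
omits $(-\infty,0)$ on $B_0$. It is not identically zero, so by the open mapping theorem it omits $0$ as well.
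It therefore has a continuous argument with values in $(-\pi,\pi)$. The factor $b_n$ cancels in the quotient:
\[
\frac{F_{2,n}}{F_{1,n}}=R_n^{\,m_n},\qquad\text{where}\quad
R_n(a)=\frac{\xi_n(a,w_{2,n}(a))}{\xi_n(a,w_{1,n}(a))}.
\]
So a continuous argument of $R_n$ varies by at most $4\pi/m_n$ on $B_0$. Now $m_n\to\infty$, and by Step~2 the
functions $R_n$ converge to $\phi_a(\zeta_2(a))/u(a)$. This holomorphic function has constant argument, so it
is equal to its value $\kappa$ at $a_0$. We take $\zeta=\zeta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\kappa$ and $\zeta$ be as in Proposition~\ref{prop:limit}, and fix $l\ge1$. By (i), the holomorphic
functions
\[
a\longmapsto\frac1N\sum_{j=0}^{N-1}\la_0^{-jl}f_a^{\circ j}(\zeta(a))
\]
are bounded by $M$ on $V$. By (ii) and \eqref{eq:average}, they converge near $a_0$ to
$\alpha_l(a)(\kappa u(a))^l$, which is holomorphic on $V$. By Vitali's theorem the convergence holds on all of
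$V$. Hence
\[
|\alpha_l(a)|\,|\kappa u(a)|^l\le M\qquad\text{for all } a\in V \text{ and } l\ge1 .
\]
The series $\sum\alpha_l(a)w^l$ has radius of convergence $r(a)$, so $\kappa|u(a)|\le r(a)$. Letting $\kappa$
increase to $r(a_0)/|u(a_0)|$, we find
\[
\frac{|u(a)|}{r(a)}\le\frac{|u(a_0)|}{r(a_0)}\qquad\text{for all }a\in V.
\]
This contradicts Lemma~\ref{lem:qc}, and the theorem follows.
\end{proof}

\begin{thebibliography}{BCOT21}

\bibitem[ACC24]{ACC24}
M.~Astorg, D.~Cheraghi and A.~Ch\'eritat, \emph{Cubic Siegel polynomials and the bifurcation measure},
arXiv:2410.20179 (2024).

\bibitem[ABC04]{ABC04}
A.~Avila, X.~Buff and A.~Ch\'eritat, \emph{Siegel disks with smooth boundaries},
Acta Math. \textbf{193} (2004), 1--30.

\bibitem[BB07]{BB07}
G.~Bassanelli and F.~Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$},
J. Reine Angew. Math. \textbf{608} (2007), 201--235.

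\bibitem[BCOT21]{BCOT21}
A.~Blokh, A.~Ch\'eritat, L.~Oversteegen and V.~Timorin, \emph{Location of Siegel capture polynomials in
parameter spaces}, Nonlinearity \textbf{34} (2021), 2430--2453.

\bibitem[BC12]{BC12}
X.~Buff and A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area},
Ann. of Math. \textbf{176} (2012), 673--746.

\bibitem[BE09]{BE09}
X.~Buff and A.~Epstein, \emph{Bifurcation measure and postcritically finite rational maps},
in Complex Dynamics: Families and Friends, A~K~Peters, 2009, 491--512.

\bibitem[Ch\'e01]{Che01}
A.~Ch\'eritat, \emph{Recherche d'ensembles de Julia de mesure de Lebesgue positive},
thesis, Universit\'e Paris-Sud, 2001.

\bibitem[Ch\'e20]{Che20}
A.~Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials},
arXiv:2003.13337 (2020).

\bibitem[DeM01]{DeM01}
L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus},
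Math. Res. Lett. \textbf{8} (2001), 57--66.

\bibitem[DF08]{DF08}
R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point},
Amer. J. Math. \textbf{130} (2008), 979--1032; arXiv:math/0601612.

\bibitem[Gau14]{Gau14}
T.~Gauthier, \emph{Higher bifurcation currents, neutral cycles and the Mandelbrot set},
Indiana Univ. Math. J. \textbf{63} (2014); arXiv:1304.0862.

\bibitem[IM20]{IM20}
H.~Inou and S.~Mukherjee, \emph{On the support of the bifurcation measure of cubic polynomials},
Math. Ann. \textbf{378} (2020); arXiv:1806.04852.

\bibitem[Jel94]{Jel94}
H.~Jellouli, \emph{Sur la densit\'e intrins\`eque pour la mesure de Lebesgue et quelques probl\`emes de
dynamique holomorphe}, thesis, Universit\'e Paris-Sud, 1994.

\bibitem[Lyu83]{Lyu83}
M.~Lyubich, \emph{Some typical properties of the dynamics of rational mappings},
Russian Math. Surveys \textbf{38} (1983), no.~5, 154--155.

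\bibitem[MSS83]{MSS83}
R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps},
Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem[McM94]{McM94}
C.~McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton, 1994.

\bibitem[Mil06]{Mil06}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Studies 160, Princeton, 2006.

\bibitem[PM01]{PM01}
R.~P\'erez-Marco, \emph{Total convergence or general divergence in small divisors},
Comm. Math. Phys. \textbf{223} (2001), 451--464.

\bibitem[Shi87]{Shi87}
M.~Shishikura, \emph{On the quasiconformal surgery of rational functions},
Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 1--29.

\bibitem[Zak99]{Zak99}
S.~Zakeri, \emph{Dynamics of cubic Siegel polynomials},
Comm. Math. Phys. \textbf{206} (1999), 185--233.

\end{thebibliography}
\end{document}
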